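\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ma}{\mathfrak M_A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Hulls without discs by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the following theorem of Izzo: when the invertible elements of a unital commutative Banach algebra are dense, each compact, locally connected, simply coconnected subspace of the maximal ideal space has dimension at most one. This theorem yields a nontrivial polynomial hull in $\C^2$ without topological discs. The proof uses neither root extensions nor \v Cirka's approximation theorem. Instead, Gelfand transforms are cut along sets on which they are constant, and the pieces are pasted together.
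\end{abstract}

\maketitle

\section{Introduction}

In 1963 Gabriel Stolzenberg \cite{Stol} found a compact set $X$ in $\C^2$ whose polynomial hull $\widehat X$ differs from $X$ and yet has no analytic disc in it. Garth Dales and Joel Feinstein \cite{DalesF} asked whether a nonempty set of the form $\widehat X\setminus X$ must at least contain a homeomorphic copy of the closed unit disc. We call such a copy simply a \emph{disc}. Alexander Izzo \cite{Izzo} answered the question negatively.

\begin{theorem}[Izzo]\label{nodisc}
For some compact set $X\subset\C^2$, the hull $\widehat X$ is strictly larger than $X$ and contains no disc.
\end{theorem}

Izzo derived this from a theorem about Banach algebras, and our purpose is to give a simpler proof of that theorem. A unital complex Banach algebra has \emph{dense invertibles} if its invertible group is dense. For a commutative such algebra $A$, we write $\ma$ for the maximal ideal space and $\widehat a$ for the Gelfand transform of $a\in A$. A compact Hausdorff space $E$ is \emph{simply coconnected} if $\check H^1(E,\Z)=0$ or, equivalently, if every zero-free function in $C(E)$ has a continuous logarithm. We write $\dim E$ for the covering dimension of $E$.

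\begin{theorem}[Izzo]\label{general}
Suppose that a unital commutative Banach algebra $A$ has dense invertibles. If $E\subset\ma$ is compact, locally connected, and simply coconnected, then $\dim E\le 1$. Thus no subspace of $\ma$ is a disc.
\end{theorem}

The uniform closure $P(X)$ of the polynomials on $X$ has maximal ideal space $\widehat X$, so the following is a special case.

\begin{corollary}\label{hull}
If $X\subset\C^N$ is compact and $P(X)$ has dense invertibles, then each compact, locally connected, simply coconnected subspace of $\widehat X$ has dimension at most $1$.
\end{corollary}

Dales and Feinstein \cite[Theorem~1.1]{DalesF} constructed a compact set $X\subset\C^2$ with $\widehat X\ne X$ for which $P(X)$ has dense invertibles. As in \cite{Izzo}, applying the corollary to their set gives Theorem~\ref{nodisc}.

The closest precursor of Theorem~\ref{general} is due to Thomas Dawson and Feinstein \cite[Theorem~1.7]{DawsonF}, who assumed that $\ma$, rather than $E$, is simply coconnected. Their argument rests on \v Cirka's theorem that a uniform algebra on a locally connected compact space contains every continuous function if its squares are dense \cite[pp.~131--136]{Stout}. To make that theorem applicable in general, Izzo builds an infinite tower of Brian Cole's root extensions \cite{Cole}, keeps the invertibles dense by means of a theorem on integral extensions \cite[Theorem~2.1]{DawsonF}, and lifts $E$ to the inverse limit of the maximal ideal spaces.

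The proof below needs none of these tools, and it never leaves the space $E$. We consider the continuous functions on $E$ that are pieced together from finitely many Gelfand transforms. Almost by definition, they are uniform limits of zero-free functions. The main observation is that among them are functions equal to $0$ and $1$ on any two prescribed disjoint closed sets. An explicit formula then finishes the proof. Besides the theorems of Baire, Urysohn, and Tietze, we use only the classical description of dimension by maps into spheres \cite[Theorem~3.2.10]{Eng}: \emph{a compact Hausdorff space $E$ has $\dim E\le1$ if and only if every continuous map from a closed subset of $E$ into the unit circle $S^1$ extends to a continuous map $E\to S^1$.}

Several of the ingredients are borrowed. Lemma~\ref{cut} is a form of the classical Phragm\'en--Brouwer property of unicoherent spaces (see \cite[Chapter~II]{Wilder}); we include its proof. Our use of Baire's theorem is the usual way to see that, in an algebra with dense invertibles, the elements whose spectra have no interior are dense, a fact credited in \cite{DalesF} to Falc\'on Rodr\'{\i}guez. That $\dim\ma\le 1$ for \emph{regular} Banach algebras with dense invertibles is known from the theory of stable rank (see \cite{CS} and \cite[Section~1]{DawsonF}), and Dales and Feinstein \cite[Theorem~2.2]{DalesF} proved the same for approximately regular uniform algebras. Our last step follows their proof, with the explicit formula taking the place of the Arens--Royden theorem.

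\section{The proofs}

Let $A$ and $E$ be as in Theorem~\ref{general}. Being compact and locally connected, $E$ has finitely many components, each open and closed. Each of them satisfies the hypotheses on $E$, so we may assume that $E$ is connected. Closures and boundaries are taken in $E$.

Let $B$ be the set of functions $h\in C(E)$ for which there is a finite set $S\subset A$ such that
\[
h(x)\in\{\widehat a(x):a\in S\}\qquad\text{for every }x\in E.
\]
Then $B$ is an algebra containing the constants. Since the power series for $\cos a$ and $\sin a$ converge in $A$, the functions $\cos h$ and $\sin h$ belong to $B$ whenever $h$ does.

\begin{lemma}\label{approx}
Each $h\in B$ is a uniform limit of zero-free functions in $C(E)$.
\end{lemma}

\begin{proof}
Take $S$ as above. The elements $b\in A$ such that $a+b$ is invertible for all $a\in S$ form a finite intersection of dense open sets. Hence there are such $b$ of arbitrarily small norm, and for each of them $h+\widehat b$ has no zero on $E$.
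\end{proof}

\begin{lemma}\label{cut}
Let $r:E\to\R$ be continuous, and suppose that $r(x)<t<r(y)$. Then there is an open set $V$, with $y\in V$ and $x\notin\ol V$, whose boundary is a nonempty connected subset of $\{r=t\}$.
\end{lemma}

\begin{proof}
By local connectedness, each component of an open set $O\subset E$ is open, and its boundary misses $O$. Let $U$ be the component of $\{r<t\}$ containing $x$, and let $V$ be the component of $E\setminus\ol U$ containing $y$. Then $x\notin\ol V$ and $\partial V\subset\partial U\subset\{r=t\}$. Since $E$ is connected, every component of $E\setminus\ol U$ has nonempty boundary, and this boundary lies in $\ol U$. Thus $\partial V\neq\emptyset$, and $E\setminus V$, which is the union of $\ol U$ and the components other than $V$, is connected.

If $\partial V$ were disconnected, Urysohn's lemma would give a continuous function $s:E\to\R$ with $s(\partial V)=\{0,\pi\}$. The function equal to $e^{is}$ on $\ol V$ and to $e^{-is}$ on $E\setminus V$ is then continuous and zero-free, so it has a continuous logarithm $\ell$. By connectedness, $\ell-is$ is constant on $\ol V$ and $\ell+is$ is constant on $E\setminus V$. Hence $s$ is constant on $\partial V$, a contradiction.
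\end{proof}

\begin{lemma}\label{normal}
If $K$ and $L$ are disjoint closed subsets of $E$, then some function in $B$ equals $0$ on $K$ and $1$ on $L$.
\end{lemma}

\begin{proof}
Fix $x\in K$ and $y\in L$. By Baire's theorem, the elements $a\in A$ such that $a-\lambda$ is invertible for all $\lambda\in\Q+i\Q$ are dense in $A$. As $A$ is unital and separates $x$ from $y$, we can choose such an $a$ so that $f=\widehat a|_E$ satisfies
\[
\re f(x)<0\qquad\text{and}\qquad \re f(y)>1.
\]
For $t=0,1$, let $V_t$ be the set given by Lemma~\ref{cut} with $r=\re f$. Then $f(\partial V_t)$ is a nonempty connected subset of $t+i(\R\setminus\Q)$, so it consists of one point $c_t$. Therefore the function
\[
g_t=\begin{cases} f-c_t&\text{on }\ol{V_t},\\ 0&\text{on }E\setminus V_t\end{cases}
\]
is well defined and continuous, and it belongs to $B$. Since $\re c_t=t$, we have $c_0\ne c_1$. The function
\[
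h_{x,y}=\frac{g_0-g_1}{c_1-c_0}\in B
\]
is identically $0$ near $x$ and identically $1$ near $y$.

The rest is the usual compactness argument. For each $y\in L$, a finite product $h_y$ of the functions $h_{x,y}$, $x\in K$, is $0$ on $K$ and $1$ near $y$. For suitable $y_1,\dots,y_n\in L$, the function $1-\prod_{k}(1-h_{y_k})$ is then $0$ on $K$ and $1$ on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $Y\subset E$ be closed and let $\varphi:Y\to S^1$ be continuous. We must extend $\varphi$ to a continuous map $E\to S^1$. By Lemma~\ref{normal} there are $u,v\in B$ such that
\[
u=\begin{cases}0&\text{on }\{\re\varphi\ge\frac12\},\\ \pi&\text{on }\{\re\varphi\le-\frac12\},\end{cases}
\qquad
v=\begin{cases}1&\text{on }\{\im\varphi\ge\frac12\},\\ -1&\text{on }\{\im\varphi\le-\frac12\}.\end{cases}
\]
Put
\[
F=\cos u+iv\sin u\in B.
\]

The closed sets $Y_\pm=\{\pm\im\varphi\ge0\}$ cover $Y$. At each point of $Y_\pm$, either $|\re\varphi|\ge\frac12$, in which case $\sin u=0$, or $|\im\varphi|\ge\frac12$, in which case $v=\pm1$. So with $\theta=\arccos(\re\varphi):Y\to[0,\pi]$ we have
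\[
F=e^{\pm iu}\quad\text{and}\quad\varphi=e^{\pm i\theta}\qquad\text{on }Y_\pm.
\]
On $Y_+\cap Y_-$ the map $\varphi$ takes only the values $1$ and $-1$, so $\theta=u$ there. Hence setting $w=\pm i(\theta-u)$ on $Y_\pm$ defines a function $w\in C(Y)$, and $\varphi=Fe^w$ on $Y$.

In particular, $F$ has no zero on the compact set $Y$. By Lemma~\ref{approx} there is a zero-free $G\in C(E)$ with $|G/F-1|<1$ on $Y$. Then $G/F$ has a continuous logarithm on $Y$, so $\varphi=Ge^{\psi}$ on $Y$ for some $\psi\in C(Y)$. Extend $\psi$ continuously to $E$ by Tietze's theorem. The map $Ge^\psi/|Ge^\psi|$ is the required extension of $\varphi$, and therefore $\dim E\le1$.

Finally, a disc is compact, locally connected, simply coconnected, and of dimension $2$, so it cannot be a subspace of $\ma$.
\end{proof}

\end{document}
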